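# Pointwise replica symmetry on the Nishimori line

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Gaussian lattice spin glasses we prove that the generalized overlap and magnetization converge to constants at every point of the Nishimori line. The spin glass identities therefore hold there without any average over parameters. For the Edwards–Anderson model in zero field, in any dimension $d\ge2$, we also determine the limit law of the site overlap and of the magnetization, which those identities do not reach. At every point of the line except one, it is either a delta at zero or two symmetric deltas. The main tool is a zero–one law for spin correlations on which each coupling has small influence.

## 1. Introduction and results

The identities of Aizenman–Contucci [AC] and Ghirlanda–Guerra [GG] constrain the overlap distribution of a spin glass, usually after an average over the temperature. Contucci, Giardinà and Nishimori [CGN] extended them to couplings with nonzero mean. On the Nishimori line their identities, which mix overlaps and magnetizations, hold pointwise. Those involving overlaps alone still need an average over the mean of the couplings.

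Later work proved concentration. Itoi and Sakamoto [IS] showed that, on the line, the overlap attached to an interaction of the Hamiltonian has vanishing thermal variance, and vanishing total variance for almost every value of the parameter. Barbier and Panchenko [BP] obtained concentration of all multioverlaps after adding a perturbation and averaging over it.

These results reach the *site* overlap only through a symmetry-breaking field, which selects a state. They leave open how many states make up the zero-field Gibbs measure. The link overlap cannot decide this, since reversing half of a cube changes it only by a surface term.

Nishimori and Sherrington [NS] showed by gauge symmetry that site overlap and magnetization have the same law on the line. They inferred the absence of replica symmetry breaking by taking for granted that the magnetization law consists of two deltas. This premise needs a proof: for some correlated disorders, the same law equals the overlap law of the ordinary Edwards–Anderson spin glass [N2].

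We prove the premise for independent Gaussian couplings, and we remove the exceptional set for the link overlap. Consider the Edwards–Anderson model in cubes of $\mathbb Z^d$ with free boundary conditions, on the line $\mu=\beta\Delta^2$. For **every** $\beta>0$ the link overlap satisfies
$$\langle q_{1,2}^2\rangle-\langle q_{1,2}\rangle^2\to0 .$$
There is moreover $\beta_c\in(0,\infty)$ such that, for **every** $\beta\ne\beta_c$, the site overlap satisfies
$$\mathrm{Law}(Q_{1,2})\to\tfrac12(\delta_{\bar m}+\delta_{-\bar m}).$$
Here $\bar m=0$ for $\beta<\beta_c$. For $\beta>\beta_c$, it is positive and equals the left limit of the spontaneous magnetization.

The key step is an analogue of Russo's approximate zero–one law [R] for Gibbs correlations, which are not monotone in the couplings. Its proof combines the Brascamp–Lieb inequality [BL] with a decomposition of Gaussian polynomials of the kind found in [DS, HMP]. We pass from one cube to all larger cubes by synchronizing blocks. That idea appears in [AMMSS] at weak noise and in [E] with additional long-range observations.

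Section 2 fixes the notation, Section 3 states the theorems, and Section 4 proves them.

## 2. Definitions

Let $d\ge2$, let $|x|$ be the sup norm, and let $B_r(x)$ be the cube of radius $r$ around $x$, with $B_r=B_r(0)$. The thermodynamic limit is taken along $\Lambda=B_L$, $L\to\infty$.

1. *Hamiltonian.* For finite $V\subset\mathbb Z^d$ and $\sigma\in\{\pm1\}^V$,
$$H_V(\sigma)=-\sum_{\emptyset\ne X\subset V}J_X\sigma_X,\qquad \sigma_X=\prod_{x\in X}\sigma_x .$$
The $J_X$ are independent Gaussians. Their means $\mu_X$ and variances $\Delta_X^2$ are translation invariant and do not depend on $V$. We call $X$ an *interaction* if $\Delta_X>0$.

2. *Thermodynamic stability.* We assume $\sum_{X\ni0}\Delta_X^2/|X|<\infty$.

3. *Nishimori line.* We fix the $\Delta_X$, set $\mu_X=\beta\Delta_X^2$, and use the parameter $t=\beta^2>0$.

4. *Edwards–Anderson type.* A model is of this type if every interaction has even cardinality and diameter at most some $r_0$, and every nearest-neighbour pair is an interaction.

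5. *States.* $\Omega_{V,t}$ is the Gibbs state with weight $e^{-\beta H_V}$, or its product over replicas. The quenched state is $\langle-\rangle=\mathrm{Av}\,\Omega_{\Lambda,t}(-)$, where Av is the disorder average. We put $C_{V,t}(x,y)=\mathrm{Av}\,\Omega_{V,t}(\sigma_x\sigma_y)$. For finite-range models, $\Omega^+_{V,t}$ is the state with all spins outside $V$ fixed to $+1$. We often omit $t$.

6. *Generalized magnetization and overlap.*
$$m_k=\frac1{|\Lambda|}\sum_{X\subset\Lambda}\mu_X\sigma^k_X,\qquad q_{k,l}=\frac1{|\Lambda|}\sum_{X\subset\Lambda}\Delta_X^2\sigma_X^k\sigma_X^l .$$

7. *Site magnetization and overlap.*
$$M_k=\frac1{|\Lambda|}\sum_{x\in\Lambda}\sigma_x^k,\qquad Q_{k,l}=\frac1{|\Lambda|}\sum_{x\in\Lambda}\sigma_x^k\sigma_x^l .$$

8. *Spontaneous magnetization.* $\bar M(t)=\lim_{R\to\infty}\mathrm{Av}\,\Omega^+_{B_R,t}(\sigma_0)$. The limit exists and is nondecreasing in $t$ by (2) below. Its left limit is $\bar M(t-)$.

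## 3. Theorems

### 3.1 Identities at every point

**Theorem 1.** *For every thermodynamically stable model and every $t>0$ there is a constant $\bar q$ such that*
$$\langle(q_{1,2}-\bar q)^2\rangle\to0,\qquad\langle(m_1-\beta\bar q)^2\rangle\to0 .$$

**Remark 1.** For any function $G$ of $n$ replicas with $|G|\le1$, it follows that
$$\Big\langle G\Big(\sum_{k\ne l\le n}q_{k,l}-2n\sum_{l\le n}q_{l,n+1}+n(n+1)q_{n+1,n+2}\Big)\Big\rangle\to0,$$
$$\sum_{k\le n}\langle Gq_{k,n+1}\rangle-(n+1)\langle Gq_{n+1,n+2}\rangle+\langle G\rangle\langle q_{1,2}\rangle\to0 .$$
These are the identities of [CGN, Theorem 2], with both integrals removed. They remain true when $q$ is replaced by any continuous function of $q$. The magnetization terms in [CGN, Theorem 3] vanish separately.

### 3.2 The site overlap in zero field

**Theorem 2.** *For a model of Edwards–Anderson type there is $t_c\in(0,\infty)$ with the following property. Put $\bar m=0$ for $t<t_c$ and $\bar m=\bar M(t-)$ for $t>t_c$. Then $\bar m>0$ for $t>t_c$. For every $t\ne t_c$, in the quenched state,*
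$$\big((M_k)_k,(Q_{k,l})_{k<l}\big)\longrightarrow\big((\bar m\,\varsigma_k)_k,(\bar m\,\varsigma_k\varsigma_l)_{k<l}\big)$$
*in finite-dimensional distribution, where the $\varsigma_k$ are independent symmetric signs.*

**Remark 2.** By spin-flip symmetry, the overlap law of a single disorder sample converges in probability to the same limit. The identities of Remark 1 also hold for $|Q_{k,l}|$.

**Remark 3.** The point $t_c$ is the onset of long-range order in free cubes. We do not treat $t=t_c$, and we do not prove that $\bar M(t)=0$ for all $t<t_c$. The proofs give no rate of convergence.

### 3.3 A zero–one law

Let $V$ be a finite set, $\Gamma$ a subgroup of $\{\pm1\}^V$, and $A\subset V$. For couplings $K=(K_X)$ indexed by a family of subsets of $V$, put
$$Z(K)=\sum_{\sigma\in\Gamma}e^{\sum_XK_X\sigma_X},\qquad F(K)=\frac1{Z(K)}\sum_{\sigma\in\Gamma}\sigma_A\,e^{\sum_XK_X\sigma_X}.$$
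Under $\mathbb E_s$ the $K_X$ are independent Gaussians with mean and variance both equal to $s_X$.

**Theorem 3.** *For all $s_*,\varepsilon>0$ and $\lambda\in(0,1)$ there is $\delta>0$, depending on nothing else, with the following property. Suppose that $s_X\ge s_*$ for all $X$, that $\mathbb E_{\lambda s}F\ge\varepsilon$, and that all the influences*
$$I_X=\mathbb E_{\lambda s}\mathrm{Var}\big(F\mid K_{X'},\,X'\ne X\big)$$
*are at most $\delta$. Then $\mathbb E_sF\ge1-\varepsilon$.*

## 4. Proofs

Theorem 1 is proved in Section 4.2 and Theorem 3 in Section 4.3. Sections 4.4–4.6 prove Theorem 2. Throughout, $\|\cdot\|$ is the $L^2$ norm over all the randomness involved, and $\operatorname{sign}0=1$.

### 4.1 The gauge representation

We recall the Bayesian form of gauge symmetry [N1]. With independent standard Brownian motions $W_X$, put $K_X(t)=\Delta_X^2t+\Delta_XW_X(t)$. This has the law of $\beta J_X$. Let $\tau_x$ be independent symmetric signs, independent of the $W_X$, and put $Y_X=\tau_XK_X$.

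Let $\mathcal F_V(t)$ be generated by the $Y_X(u)$ with $X\subset V$ and $u\le t$. Let $\mathcal F_V^+(t)$ be generated by $\mathcal F_{\mathbb Z^d}(t)$ and $(\tau_x)_{x\notin V}$. For a $\sigma$-algebra $\mathcal G$ put $\omega_{\mathcal G}(A)=\tau_A\,\mathbb E[\tau_A|\mathcal G]$. Bayes' rule and the substitution $\sigma\to\sigma\tau$ give
$$\omega_{\mathcal F_V(t)}(A)=\Omega_{V,t}(\sigma_A),\qquad\omega_{\mathcal F^+_V(t)}(A)=\Omega^+_{V,t}(\sigma_A).\tag{1}$$
Adjoining products $\tau_B$ to $\mathcal F_V(t)$ restricts the Gibbs sum to the subgroup on which these $\sigma_B$ equal $1$. One may also use a different time for each $X$.

Conditional expectations are orthogonal projections. Hence, for $\mathcal G\subset\mathcal G'$,
$$\mathbb E\,\omega_{\mathcal G}(A)=\mathbb E\,\omega_{\mathcal G}(A)^2,\qquad\|\omega_{\mathcal G'}(A)-\omega_{\mathcal G}(A)\|^2=\mathbb E\,\omega_{\mathcal G'}(A)-\mathbb E\,\omega_{\mathcal G}(A).\tag{2}$$
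These are the Nishimori identity and the monotonicity of [MNC]. If $u$ is $\mathcal G'$-measurable and $|u|\le1$, then also
$$\|\mathrm{Cov}(u,v|\mathcal G)\|\le\|\mathbb E[v|\mathcal G']-\mathbb E[v|\mathcal G]\|.\tag{3}$$
Finally, increasing $K_X$ by $h$ changes $\Omega(\sigma_A)$ into
$$\frac{\Omega(\sigma_A)+\tanh h\;\Omega(\sigma_A\sigma_X)}{1+\tanh h\;\Omega(\sigma_X)}.\tag{4}$$

### 4.2 Concentration of the generalized overlap

**Lemma 1.** *Let $\sigma_A=\prod_{X\in\mathcal X}\sigma_X$ for a finite set $\mathcal X$ of interactions. For every $t>0$,*
$$\sup_{B\subset\Lambda}\frac1{|\Lambda|}\sum_{x:\,A+x\subset\Lambda}\|\mathrm{Cov}(\tau_{A+x},\tau_B|\mathcal F_\Lambda(t))\|^2\to0 .$$

**Proof.** Discard the $o(|\Lambda|)$ sites $x$ for which some $X+x$, $X\in\mathcal X$, leaves $\Lambda$. Fix $T>t$. Enlarge $\mathcal F_\Lambda(t)$ to $\mathcal G_x$ by observing the $Y_{X+x}$, $X\in\mathcal X$, up to time $T$. The sign $\prod_{X\in\mathcal X}\operatorname{sign}Y_{X+x}(T)$ is within $\eta_T$ of $\tau_{A+x}$ in $L^2$, where $\eta_T\to0$ as $T\to\infty$. By (3),
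$$\|\mathrm{Cov}(\tau_{A+x},\tau_B|\mathcal F_\Lambda(t))\|\le\|\omega_{\mathcal G_x}(B)-\Omega_{\Lambda,t}(\sigma_B)\|+2\eta_T .$$
Let $\pi_x$ be the density of the law of $(K_{X+x}(T))_{X\in\mathcal X}$ with respect to that of $(K_{X+x}(t))_{X\in\mathcal X}$, evaluated at the latter vector. By (2), the square of the first term on the right equals $\mathbb E[(\pi_x-1)\Omega_{\Lambda,t}(\sigma_B)]$.

The $\pi_x$ are identically distributed, finitely dependent and of mean one, so their spatial average tends to $1$ in $L^1$. The average of these squares therefore tends to zero uniformly in $B$. Now let $T\to\infty$. ∎

**Proof of Theorem 1.** By stability it suffices to treat a single translation class, that is, $|\Lambda|^{-1}\sum_x\sigma^1_{X+x}\sigma^2_{X+x}$. Its Gibbs variance is at most
$$\frac2{|\Lambda|^2}\sum_{x,y}\big|\Omega_\Lambda(\sigma_{X+x}\sigma_{X+y})-\Omega_\Lambda(\sigma_{X+x})\Omega_\Lambda(\sigma_{X+y})\big|,$$
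which tends to zero in $L^1$ by Lemma 1.

Its Gibbs mean is $|\Lambda|^{-1}\sum_x\Omega_\Lambda(\sigma_{X+x})^2$. Put $c_R=\mathbb E\,\Omega_{B_R}(\sigma_X)$, which increases to a limit $c$. If $B_R(x)\subset\Lambda$, then (2) gives
$$\|\Omega_\Lambda(\sigma_{X+x})-\Omega_{B_R(x)}(\sigma_{X+x})\|^2\le c-c_R .$$
The variables $\Omega_{B_R(x)}(\sigma_{X+x})$ are finitely dependent, with first and second moments $c_R$. The law of large numbers, followed by $R\to\infty$, shows that the Gibbs mean tends to $c$.

The same argument gives $|\Lambda|^{-1}\sum_x\sigma_{X+x}\to c$, which proves the claim for $m_1$. ∎

### 4.3 The zero–one law

Suppose that Theorem 3 fails. There is then a sequence of systems, whose index we omit, with
$$\mathbb E_{\lambda s}F\ge\varepsilon,\qquad\max_XI_X\to0,\qquad\mathbb E_sF<1-\varepsilon .$$
We shall see that a smoothed version of $F$ becomes an analytic function of independent Gaussian variables. The gauge transformation by a Gibbs sample $\rho$ multiplies this function by $\rho_A$, yet fixes the variables on which it depends. This will force $\rho_A=1$.

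Write $K_X=s_X+\sqrt{s_X}\,z_X$ with $z$ standard Gaussian. Given $K$, sample $\rho\in\Gamma$ from the Gibbs measure, so that $\mathbb E\rho_A=\mathbb E_sF$. Define $z'$ by $\rho_XK_X=s_X+\sqrt{s_X}\,z'_X$, and write $h'=h(z')$. Gradients are taken in $z$ with $\rho$ fixed. Call $h$ *covariant* if $h'=\rho_Ah$ for every $\rho\in\Gamma$. The function $F$ is covariant.

**Lemma 2.** *The vector $z'$ is standard Gaussian, and every polynomial $h$ satisfies $\|h-h'\|\le\|\nabla(h-h')\|$.*

**Proof.** The joint density of $(K,\rho)$ is proportional to
$$\frac1{Z(K)}\exp\Big(-\sum_X\frac{K_X^2}{2s_X}+\sum_XK_X(1+\rho_X)\Big).$$
It is invariant under $K_X\to\rho_XK_X$. Thus $(z',\rho)$ has the law of $(z,\rho)$, and $h-h'$ has mean zero given $\rho$.

Since $\ln Z$ is convex, the density of $z$ given $\rho$ is the standard Gaussian density times a log-concave function. For such densities the Brascamp–Lieb inequality [BL] states that $\mathrm{Var}(f)\le\mathbb E|\nabla f|^2$. Apply it to $h-h'$ and average over $\rho$. ∎

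We use standard facts on Wiener chaos [J]. Put $\partial_X=\partial/\partial z_X$ and $\partial_X^*=z_X-\partial_X$. An element $p$ of the $k$-th chaos has a symmetric kernel $P$, with
$$p=\sum P_{X_1\dots X_k}\partial^*_{X_1}\cdots\partial^*_{X_k}1,\qquad\|p\|^2=k!\,|P|^2 .$$
Define $D_p=\sum P_{X_1\dots X_k}\partial_{X_1}\cdots\partial_{X_k}$. Its adjoint is the Wick product $h\mapsto p\diamond h$, and $D_pD_q=D_{p\diamond q}$. On the $j$-th chaos, $D_p$ has norm at most $\binom jk^{1/2}\|p\|$.

With an independent standard Gaussian vector $\tilde z$, define
$$g=\mathbb E_{\tilde z}\,F\big(\lambda K+\sqrt{\lambda(1-\lambda)s}\;\tilde z\big).$$
This function is covariant, and $\mathbb Eg=\mathbb E_{\lambda s}F$. By Mehler's formula, its $j$-th chaos component $g_j$ is $\lambda^{j/2}$ times that of $z\mapsto F(\lambda s+\sqrt{\lambda s}\,z)$. Hence
$$\sum_j\lambda^{-j}\|g_j\|^2\le1,\qquad\|\partial_Xg_j\|^2\le j\lambda^jI_X .\tag{5}$$

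**Lemma 3.** *Let $p$ be a bounded sequence in a fixed chaos, and let $h=D_pg$. Then*
$$\|h'-\rho_Ah\|+\|\nabla(h'-\rho_Ah)\|\to0 .$$

**Proof.** Put
$$b_X=1+s_X^{-1/2}\partial^*_X=\frac{K_X}{s_X}-\frac{\partial}{\partial K_X}.$$
Both $b_X$ and $\partial_X$ are odd under $K_X\to-K_X$. The operator
$$\tilde D_p=\sum P_{X_1\dots X_k}\,b_{X_1}\cdots b_{X_k}\,\partial_{X_1}\cdots\partial_{X_k}$$
therefore commutes with all sign changes of the couplings, and $\tilde D_pg$ is covariant. Since $z'$ is standard Gaussian, it suffices to show that $(\tilde D_p-D_p)g$ and its gradient tend to zero in $L^2$.

Let $\Theta$ be the kernel of $g_j$, with $j\ge k$. Expanding the $b_X$ writes $(\tilde D_p-D_p)g_j$ as a sum over $1\le r\le k$. The $r$-th term is $\binom kr\frac{j!}{(j-k)!}$ times the element of chaos $j-k+r$ with unsymmetrized kernel
$$T_{X_1\dots X_rU}=\prod_{i\le r}s_{X_i}^{-1/2}\sum_{X_{r+1},\dots,X_k}P_{X_1\dots X_k}\Theta_{X_1\dots X_kU},$$
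where $U$ stands for the remaining $j-k$ indices. The Schwarz inequality gives
$$|T|^2\le s_*^{-r}|P|^2\max_X|\Theta_{X\,\cdot}|^2,$$
and (5) gives $j!\,|\Theta_{X\,\cdot}|^2\le\lambda^jI_X$. Thus
$$\|(\tilde D_p-D_p)g_j\|\le C(k,s_*)\,j^k\lambda^{j/2}\|p\|\max_XI_X^{1/2}.$$
Taking a gradient costs a factor of at most $\sqrt j$. Sum over $j$. ∎

From now on, limits are taken along a fixed nonprincipal ultrafilter. Let $\mathcal H_k$ be the Hilbert space of bounded sequences in the $k$-th chaos, with the limiting inner product, modulo null sequences. Put $\mathcal H=\bigoplus_k\mathcal H_k$. By (5), $g\in\mathcal H$. By hypercontractivity, products of elements of finite degree are well defined. The next lemma is a version of the decompositions in [DS, HMP].

**Lemma 4.** *There is an at most countable orthonormal family $\xi_i\in\mathcal H_{k_i}$, $k_i\ge1$, with the following properties.*

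*(a) The limiting joint moments of the $\xi_i$ are those of independent standard Gaussians, and $\nabla\xi_i\cdot\nabla\xi_j=k_i\delta_{ij}$ in $\mathcal H$.*

*(b) The normalized Hermite polynomial $h_\nu(\xi)$ lies in $\mathcal H_{k(\nu)}$, where $k(\nu)=\sum_ik_i\nu_i$. On polynomials in $\xi$, the operator $D_{\xi_i}$ acts as the partial derivative $\partial_i$.*

*(c) $g=\sum_\nu G_\nu h_\nu(\xi)$, with $\sum_\nu\lambda^{-k(\nu)}G_\nu^2\le1$ and $G_0\ge\varepsilon$.*

**Proof.** Call $p\in\mathcal H_k$, $k\ge1$, *primitive* if it is orthogonal to every $u\diamond v$ with $u\in\mathcal H_r$, $v\in\mathcal H_{k-r}$ and $0<r<k$. View its kernel $P$ as a matrix with $r$ row indices and $k-r$ column indices. Take the kernels of $u$ and $v$ to be top singular vectors of this matrix, which can be chosen symmetric. Orthogonality then says that its operator norm tends to zero. Hence any contraction of $P$ with a bounded kernel, along a proper nonempty subset of the indices of $P$, tends to zero.

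For primitive $p\in\mathcal H_k$ and $q\in\mathcal H_l$, and any $h$ of finite degree, Wick's product formula now gives
$$ph=p\diamond h+D_ph,\qquad D_p(q\diamond h)=q\diamond D_ph+(p,q)h,\qquad\nabla p\cdot\nabla q=k\,(p,q).$$
Indeed, each omitted term contains such a contraction of the kernel of $p$ or of $q$.

For an orthonormal family of primitives, the first two relations are the Hermite recursion and differentiation rules. The Wick monomials are therefore the Hermite polynomials, which proves (a) and (b).

By induction on $k$, Wick products of primitives span a dense subspace of $\mathcal H_k$. Countably many primitives thus suffice to expand $g$. Orthonormalize them within each degree. Then (c) follows from (5). ∎

**Lemma 5.** *Let $\Phi$ be a function of independent standard Gaussians $\xi$, with values in a separable Hilbert space. Suppose that its Hermite coefficients satisfy $\sum_\nu\kappa^{|\nu|}|\Phi_\nu|^2<\infty$ for some $\kappa>1$, where $|\nu|=\sum_i\nu_i$. Then, almost surely, $\mathbb E\Phi$ lies in the closed linear span of the vectors $\partial^\nu\Phi(\xi)$, $\nu\ge0$.*

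**Proof.** Fix $n$. For almost every $\xi_{>n}$, the function $x\mapsto\Phi(x,\xi_{>n})$ on $\mathbb R^n$ is the image of a square-integrable function under the Ornstein–Uhlenbeck semigroup. By Mehler's formula it is entire. Its Taylor series at $\xi_{\le n}$ shows that all its values lie in the stated span. So does $\mathbb E[\Phi|\xi_{>n}]$, which tends to $\mathbb E\Phi$ almost surely. ∎

**Proof of Theorem 3.** Put $\zeta_i=\nabla(\xi_i-\xi_i')$ and $S_{ij}=\zeta_i\cdot\zeta_j$. All moments of the variables $\xi_i,\xi'_i,S_{ij},\rho_A$ are bounded. Their joint law therefore has a limit, with convergence of moments. We keep the same symbols for the limit variables. Each of $\xi$ and $\xi'$ is then a family of independent standard Gaussians.

Let $\mathcal L$ be the Hilbert space of sequences with $|c|_{\mathcal L}^2=\sum_ik_ic_i^2<\infty$. By Lemma 4(a),
$$[c]^2:=\sum_{i,j}c_ic_jS_{ij}\le4|c|^2_{\mathcal L}$$
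for finitely supported $c$. Thus $[\,\cdot\,]$ extends to a random continuous seminorm on $\mathcal L$.

Put $G=\sum_\nu G_\nu h_\nu$ and $\Phi^\alpha=(\partial_i\partial^\alpha G)_i$. By Lemma 4(c), Lemma 5 applies to $G$ and to each $\mathcal L$-valued function $\Phi^\alpha$. We claim that, for every multi-index $\alpha$ and every deterministic $c\in\mathcal L$,
$$\partial^\alpha G(\xi')=\rho_A\,\partial^\alpha G(\xi)\quad\text{a.s.},\tag{6}$$
$$[\Phi^\alpha(\xi)]=0\quad\text{a.s.},\tag{7}$$
$$\mathbb E(c\cdot\xi-c\cdot\xi')^2\le\mathbb E[c]^2 .\tag{8}$$

Inequality (8) follows from Lemma 2 for finitely supported $c$, and then by density.

For the other two, apply Lemma 3 to $h=\prod_iD_{\xi_i}^{\alpha_i}g$. Let $\Psi$ be a finite Hermite truncation of $\partial^\alpha G$. By (5) and Lemma 4, the limiting norms of $h-\Psi(\xi)$ and of its gradient tend to zero as the truncation is removed. The same then holds for $\Psi(\xi)-\rho_A\Psi(\xi')$, which gives (6). Next,
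$$\nabla\big(\Psi(\xi)-\rho_A\Psi(\xi')\big)=\sum_i\partial_i\Psi(\xi)\,\zeta_i+\sum_i\big(\partial_i\Psi(\xi)-\rho_A\partial_i\Psi(\xi')\big)\nabla\xi_i' .$$
The last sum has limiting squared norm $\mathbb E\sum_ik_i(\partial_i\Psi(\xi)-\rho_A\partial_i\Psi(\xi'))^2$. This tends to zero by (6) as the truncation is removed. So the first sum on the right also tends to zero, which gives (7).

Put $c^\alpha=\mathbb E\Phi^\alpha$. By (7) and Lemma 5, $[c^\alpha]=0$ almost surely. By (8),
$$c^\alpha\cdot\xi=c^\alpha\cdot\xi'\quad\text{a.s., for every }\alpha.\tag{9}$$
The $j$-th Hermite component of $G$ has the symmetric kernel $\mathbb E\,\partial_{i_1}\cdots\partial_{i_j}G/j!$. Fixing all its indices but one gives a multiple of some $c^\alpha$. The kernel therefore lies in the $j$-th tensor power of the closed span of the $c^\alpha$ in $\ell^2$. It follows that $G$ and all its derivatives are measurable functions of the variables $c^\alpha\cdot\xi$. By (9), $\partial^\alpha G(\xi')=\partial^\alpha G(\xi)$.

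Comparing with (6), every $\partial^\alpha G(\xi)$ vanishes on $\{\rho_A=-1\}$. Since $\mathbb EG\ge\varepsilon$, Lemma 5 shows that this event has probability zero. Hence $\mathbb E_sF=\mathbb E\rho_A\to1$, a contradiction. ∎

### 4.4 Factorization of the two-point function

From here on the model is of Edwards–Anderson type. Call $t$ *regular* if
$$\|\Omega^+_{B_R,t}(\sigma_A)-\Omega_{B_R,t}(\sigma_A)\|\to0\qquad(R\to\infty)$$
for every finite set $A$ of even cardinality. The first lemma adapts the pressure argument used for ferromagnets in [L].

**Lemma 6.** *All but countably many $t$ are regular.*

**Proof.** For free or plus boundary conditions, Gaussian integration by parts and (2) give
$$\frac d{dt}\mathbb E\ln Z=\frac12\sum_X\Delta_X^2\big(1+\mathbb E\,\Omega(\sigma_X)\big).$$
The two values of $\mathbb E\ln Z$ differ by a surface term. Hence, for each $T$,
$$\int_0^T\sum_{X\subset\Lambda}\Delta_X^2\,\mathbb E\big[\Omega^+_{\Lambda,t}(\sigma_X)-\Omega_{\Lambda,t}(\sigma_X)\big]\,dt=O(L^{d-1}).$$
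By (2), each expectation is at least its infinite-volume limit, which is nonnegative and translation invariant. This limit therefore vanishes for almost every $t$. Being a difference of monotone functions, it vanishes outside a countable set. By (2), the required convergence then holds for all interactions.

Suppose it holds for $A$, and let $X$ be an interaction. Shifting $K_X$ by $1$ changes the disorder law into an equivalent one, so it preserves convergence in probability. Formula (4) then gives the convergence for the symmetric difference $A\triangle X$. Nearest-neighbour pairs generate all even sets in this way. ∎

By reverse martingale convergence, the plus correlations converge almost surely. Put $a_x(t)=\lim_R\Omega^+_{B_R,t}(\sigma_x)$. The limit does not depend on the centre of the cubes, so $(a_x)$ is a translation-covariant function of the couplings. By (2),
$$\mathbb Ea_x=\mathbb Ea_x^2=\bar M(t),\qquad\|a_x(t)-a_x(t')\|^2=|\bar M(t)-\bar M(t')| .\tag{10}$$

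**Lemma 7.** *If $\bar M(t)>0$, then $a_0\ne0$ almost surely.*

**Proof.** Let $X=\{x,y\}$ be a nearest-neighbour pair, and fix all couplings except $K_X$. By (4), either $a_x=a_y=0$ for all values of $K_X$, or $a_x$ vanishes for at most one value. So the events $\{a_x=0\}$ and $\{a_y=0\}$ coincide almost surely. By ergodicity their probability is $0$ or $1$, and (10) excludes $1$. ∎

For a cube $V$, let $V^j$ be the concentric cube whose radius is larger by $j$.

**Lemma 8.** *Let $t'<t$ be regular and let $\varepsilon>0$. There is $D$ with the following property. If $V$ is a cube, $x,y\in V$, $|x-y|\ge D$ and $C_{V,t'}(x,y)\ge\varepsilon$, then*
$$\|\Omega_{V',t}(\sigma_{x'}\sigma_y)-a_{x'}(t)a_y(t)\|\le\varepsilon$$
*for every finite $V'\supset V^D$ and every $x'$ with $|x'-x|\le1$.*

**Proof.** Put $\eta=\varepsilon/3$. We first lock the spins near $x$ together, and likewise near $y$, so as to make all influences small.

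Let $\mathcal E_j$ be generated by the products $\tau_u\tau_v$ with $u,v$ both in $B_j(x)$ or both in $B_j(y)$. Put
$$\mathcal G_j=\mathcal F_{V^j}(t')\vee\mathcal E_j,\qquad F_j=\omega_{\mathcal G_j}(\{x,y\}).$$
Each $F_j$ has the form considered in Theorem 3, and $\mathbb EF_j\in[\varepsilon,1]$ is nondecreasing in $j$. Fix an integer $w\ge2r_0$. Some $j\in\{w,3w,\dots,(2w-1)w\}$ satisfies $\mathbb EF_{j+w}-\mathbb EF_{j-w}\le1/w$. We bound the influence on $F_j$ of each interaction $X\subset V^j$.

- If $X\not\subset V^{j-w}$, then $F_{j-w}$ does not depend on $K_X$. By (2), the influence is at most $\|F_j-F_{j-w}\|^2\le1/w$.
- If $X\subset B_{j+w}(x)$ or $X\subset B_{j+w}(y)$, then $F_{j+w}$ does not depend on $K_X$, because $|X|$ is even. The same bound follows.
- Otherwise, take $u\in X$ and $B=B_{w-r_0}(u)$. This cube contains $X$, lies in $V^j$, and misses $B_j(x)\cup B_j(y)$. Hence $\mathcal F_B(t')\subset\mathcal G_j\subset\mathcal F_B^+(t')$, and $\tau_x\tau_y$ is $\mathcal F_B^+(t')$-measurable. Up to a sign, $\partial F_j/\partial K_X$ equals $\mathrm{Cov}(\tau_x\tau_y,\tau_X|\mathcal G_j)$. By the Gaussian Poincaré inequality, (2) and (3), the influence is at most $t'\Delta_X^2\|\Omega^+_{B,t'}(\sigma_X)-\Omega_{B,t'}(\sigma_X)\|^2$.

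Since $t'$ is regular, these bounds tend to zero as $w\to\infty$, uniformly in $V,x,y$ and $X$. Apply Theorem 3 with $s_X=t\Delta_X^2$ and $\lambda=t'/t$. For a fixed large $w$ it gives
$$\|\tau_x\tau_y-\mathbb E[\tau_x\tau_y|\mathcal F_{V^j}(t)\vee\mathcal E_j]\|\le\eta .$$
Put $r=2w^2$ and multiply by $\tau_x\tau_{x'}$. We find that $\tau_{x'}\tau_y$ is within $\eta$ of a variable
$$\Phi=\sum_{A,A'}\phi_{A,A'}\,\tau_A\tau_{A'} .$$
The sum runs over even sets $A\subset B_r(x)$ and $A'\subset B_r(y)$. The coefficients are $\mathcal F_{V^r}(t)$-measurable and bounded by $1$.

We now remove the locking; all states below are at parameter $t$. Take $R\ge r$, $D>2R+r_0$ and $U=B_R(x)\cup B_R(y)$. The state $\Omega_U^+$ factorizes over the two cubes. Since $t$ is regular, for $R$ large enough $\mathbb E[\Phi|\mathcal F_U^+]$ is within $\eta$ of
$$\sum_{A,A'}\phi_{A,A'}\;\mathbb E[\tau_A|\mathcal F_{B_R(x)}]\;\mathbb E[\tau_{A'}|\mathcal F_{B_R(y)}].$$
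Thus $\mathbb E[\tau_{x'}\tau_y|\mathcal F_U^+]$ is within $2\eta$ of an $\mathcal F_{V'}$-measurable variable. As $\mathcal F_{V'}\subset\mathcal F_U^+$, its best such approximation is $\mathbb E[\tau_{x'}\tau_y|\mathcal F_{V'}]$. Hence
$$\|\Omega_U^+(\sigma_{x'}\sigma_y)-\Omega_{V'}(\sigma_{x'}\sigma_y)\|\le2\eta .$$
Finally, $\Omega_U^+(\sigma_{x'}\sigma_y)$ is within $\eta$ of $a_{x'}a_y$ for $R$ large. ∎

### 4.5 From one cube to all cubes

By (2),
$$\langle M_1^2\rangle=\langle Q_{1,2}^2\rangle=|\Lambda|^{-2}\sum_{x,y\in\Lambda}C_{\Lambda,t}(x,y),$$
and this quantity is nondecreasing in $t$. Define $t_c$ as the infimum of those $t$ for which its upper limit is positive. The convergence in Theorem 2 then holds for $t<t_c$.

For $|x-y|>2R+r_0$, (2) gives $C_{\Lambda,t}(x,y)\le(\mathbb E\,\Omega^+_{B_R,t}(\sigma_0))^2$. Hence $\bar M(t)>0$ for all $t>t_c$.

In this subsection we fix a regular $t>t_c$. Put $\theta_x=\tau_x\operatorname{sign}a_x$ and
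$$e_V(x,y)=\min\big\{\mathbb P(\hat\theta\ne\theta_x\theta_y):\ \hat\theta\text{ is an }\mathcal F_V(t)\text{-measurable sign}\big\}.$$
This error is nonincreasing in $V$, is translation invariant, and satisfies the triangle inequality. If $\|\Omega_V(\sigma_x\sigma_y)-a_xa_y\|\le\varepsilon$, the choice $\hat\theta=\operatorname{sign}\mathbb E[\tau_x\tau_y|\mathcal F_V]$ gives
$$e_V(x,y)\le\varepsilon+2\,\mathbb P(|a_0|\le\varepsilon^{1/4}).\tag{11}$$
By Lemma 7, the right side tends to zero with $\varepsilon$.

**Lemma 9.** *There is an integer $b\ge1$ such that*
$$\liminf_{L\to\infty}\ \max_{|z|\le L}e_{B_{bL}}(0,z)=0 .$$

**Proof.** Choose a regular $t'\in(t_c,t)$. For some $\kappa>0$ we have $\langle Q_{1,2}^2\rangle\ge3\kappa$ at $t'$, along a sequence of sizes $L$. For each such $L$, some $x$ satisfies $C_{B_L,t'}(x,y)\ge\kappa$ for at least $2\kappa|B_L|$ sites $y$.

Translate $x$ to the origin and discard nearby sites. For large $L$ this gives $S\subset B_{2L}$ with $|S|\ge\kappa|B_L|$, such that $|z|\ge\sqrt L$ and $C_{B_{2L},t'}(0,z)\ge\kappa$ for all $z\in S$. By Lemma 8 and (11), there are numbers $\varepsilon_L\to0$ with
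$$e_{B_{3L}}(x',z)\le\varepsilon_L\qquad(z\in S,\ |x'|\le1).$$
Call the vectors $\pm(z-x')$ *steps*. Each step $v$ has $|v|\le3L$ and $e_{B_{5L}}(0,v)\le\varepsilon_L$. Every vector of norm at most one is a sum of two steps.

Fix an integer $n>3^d/\kappa$. If $|v|\le L/n$, the sets $S+jv$, $0\le j\le n$, lie in $B_{3L}$, so two of them intersect. Hence $jv$ is a sum of two steps for some $1\le j\le n$, and $n!\,v$ is a sum of at most $2\,n!$ steps.

Every $z$ with $|z|\le L$ equals $n!\,v+u$ with $|v|\le L/n$ and $|u|\le n!$. It is therefore a sum of at most $4\,n!$ steps. With $b=12\,n!+5$, the triangle inequality gives $e_{B_{bL}}(0,z)\le4\,n!\,\varepsilon_L$. ∎

**Lemma 10.** *For every $\eta>0$ there is $D$ such that $e_\Lambda(x,y)\le\eta$ for every cube $\Lambda=B_L$ and all $x,y\in B_{L-D}$.*

**Proof.** We use a Peierls argument for minimum-disagreement decoding, as in [DKLP]. Given $\varepsilon>0$, use Lemmas 7 and 9 to choose $\ell\ge r_0$ such that $\max_{|z|\le\ell}e_{B_{b\ell}}(0,z)\le\varepsilon$, and such that
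$$\vartheta_x=\tau_x\operatorname{sign}\Omega^+_{B_\ell(x)}(\sigma_x)$$
differs from $\theta_x$ with probability at most $\varepsilon$.

The points $u\in\ell\mathbb Z^d$ with $B_{b\ell}(u)\subset\Lambda$ form a cubic grid. Each bond $uv$ of this grid has an $\mathcal F_{B_{b\ell}(u)}$-measurable sign $\hat\theta_{uv}$ that differs from $\vartheta_u\vartheta_v$ with probability at most $3\varepsilon$. When they differ, call the bond *wrong*. This event depends only on variables in $B_{(b+2)\ell}(u)$. Any $k$ given bonds are therefore all wrong with probability at most $(3\varepsilon)^{ck}$, where $c=c(b,d)>0$.

Choose, by a fixed rule, signs $\hat\vartheta_u$ that minimize the number of bonds with $\hat\vartheta_u\hat\vartheta_v\ne\hat\theta_{uv}$. Suppose that $\hat\vartheta_u\hat\vartheta_v\ne\vartheta_u\vartheta_v$ for two grid points $u,v$. The bonds across which $\hat\vartheta\vartheta$ changes sign then contain a minimal cutset $\Pi$ separating $u$ from $v$. At least half of the bonds of $\Pi$ are wrong. Otherwise, reversing $\hat\vartheta$ on one side of $\Pi$ would lower the number of disagreements.

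If a family of cycles generates the cycle space of a graph, every minimal cutset is connected under the relation of lying on a common cycle of that family [T]. We apply this to plaquettes. A minimal cutset of size $k$ then lies in a box of side $O(k)$ in grid units. Removing a box with all sides shorter than those of the grid leaves the grid connected. So the cutset lies within distance $O(k)$ of $u$ or $v$, and there are at most $C^k$ such cutsets, with $C=C(d)$. Therefore
$$\mathbb P(\hat\vartheta_u\hat\vartheta_v\ne\vartheta_u\vartheta_v)\le\sum_{k\ge1}(2C)^k(3\varepsilon)^{ck/2},$$
which tends to zero with $\varepsilon$.

This bounds $e_\Lambda(u,v)$ up to an additional $2\varepsilon$. Every $x\in B_{L-(b+1)\ell}$ is within distance $\ell$ of a grid point $u$, and then $e_\Lambda(u,x)\le\varepsilon$. The triangle inequality completes the proof. ∎

### 4.6 The limit law

Let $t>t_c$ be arbitrary, and put $\bar m=\bar M(t-)>0$. By (10), $a_x(t')$ converges in $L^2$ as $t'\uparrow t$. The limit $(a_x^-)$ is a stationary ergodic field with $\mathbb Ea_x^-=\mathbb E(a_x^-)^2=\bar m$.

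**Lemma 11.** *For every $t>t_c$,*
$$|\Lambda|^{-2}\sum_{x,y\in\Lambda}\|\Omega_{\Lambda,t}(\sigma_x\sigma_y)-a_x^-a_y^-\|^2\to0 .$$

**Proof.** Fix a regular $t_1\in(t_c,t)$, and define $\theta_x$ and $e_\Lambda$ at $t_1$. Let $\hat\theta_{xy}$ attain $e_\Lambda(x,y)$, and put $\chi_x=\operatorname{sign}a_x(t_1)$. The Schwarz inequality gives
$$C_{\Lambda,t_1}(x,y)^{1/2}\ge\mathbb E[\tau_x\tau_y\hat\theta_{xy}]\ge\mathbb E[\chi_x\chi_y]-2e_\Lambda(x,y).$$
By local approximation, $\mathbb E[\chi_x\chi_y]\to(\mathbb E\chi_0)^2$ as $|x-y|\to\infty$. Since $\tau_0a_0$ is a conditional expectation of $\tau_0$, we have $\mathbb E\chi_0=\mathbb E|a_0(t_1)|>0$.

By Lemma 10, $C_{\Lambda,t_1}(x,y)$ is thus bounded below when $x$ and $y$ are far from each other and from the boundary. Apply Lemma 8 with $V=B_{L-D}$ and $V'=\Lambda$. For every regular $t'>t_1$ we obtain
$$|\Lambda|^{-2}\sum_{x,y}\|\Omega_{\Lambda,t'}(\sigma_x\sigma_y)-a_x(t')a_y(t')\|^2\to0 .\tag{12}$$
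It remains to prove that
$$\lim_{t'\uparrow t}\ \limsup_{L\to\infty}\ |\Lambda|^{-2}\sum_{x,y}\|\Omega_{\Lambda,t}(\sigma_x\sigma_y)-\Omega_{\Lambda,t'}(\sigma_x\sigma_y)\|^2=0 .\tag{13}$$

Fix $\eta>0$, and ignore sites within a bounded distance of the boundary. Choose $R$ so that $\phi_x=\operatorname{sign}\Omega^+_{B_R(x),t_1}(\sigma_x)$ is within $\eta$ of $\chi_x$. Since $\tau_x=\theta_x\chi_x$, Lemma 10 gives
$$\|\tau_x\tau_y-\hat\theta_{xy}\phi_x\phi_y\|\le3\eta .$$

The sign $\phi_x$ depends on finitely many couplings $K_X(t_1)=\tau_XY_X(t_1)$. It is therefore a finite combination of products of the $\tau_X$, with bounded $\mathcal F_\Lambda(t_1)$-measurable coefficients. By Lemma 1, $\mathrm{Cov}(\phi_x,\phi_y|\mathcal F_\Lambda(t))$ tends to zero in mean square, averaged over $x,y$.

The paths $Y_X$ are continuous, so the $\sigma$-algebras $\mathcal F_{B_{R'}}(t')$ with $t'<t$ generate $\mathcal F_{\mathbb Z^d}(t)$. By martingale convergence there are $R'$ and $t_2\in(t_1,t)$ such that $\psi_x=\mathbb E[\phi_x|\mathcal F_{B_{R'}(x)}(t_2)]$ is within $\eta$ of $\mathbb E[\phi_x|\mathcal F_{\mathbb Z^d}(t)]$. It is then also within $\eta$ of the intermediate projection $\mathbb E[\phi_x|\mathcal F_\Lambda(t)]$.

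Altogether, $\mathbb E[\tau_x\tau_y|\mathcal F_\Lambda(t)]$ is within $5\eta+o(1)$ of $\hat\theta_{xy}\psi_x\psi_y$, in root mean square over $x,y$. The latter variable is $\mathcal F_\Lambda(t')$-measurable for every $t'\in[t_2,t)$. Since conditional expectation is the best approximation, (13) follows. ∎

**Proof of Theorem 2.** Let $t>t_c$. Put $N=|\Lambda|$ and $a=(a_x^-)_{x\in\Lambda}$, and let $\mathsf C=\mathsf C(K)$ be the matrix with entries $\Omega_\Lambda(\sigma_x\sigma_y)$. For a vector $v$ put $u(v)=a\cdot v/N$. All limits below are in probability.

Lemma 11 gives $N^{-1}\|\mathsf C-aa^{\mathsf T}\|_{HS}\to0$. The ergodic theorem gives $u(\mathbf 1)\to\bar m$ and $u(a)\to\bar m$. Hence
$$\Omega\big[(M_1-u(\sigma^1))^2\big]=N^{-2}(\mathbf 1-a)^{\mathsf T}\mathsf C(\mathbf 1-a)\to0 .$$
Similarly,
$$\Omega\Big[\Big(Q_{1,2}-\frac{u(\sigma^1)u(\sigma^2)}{\bar m}\Big)^2\Big]=\frac{\|\mathsf C\|_{HS}^2}{N^2}-\frac{2\,a^{\mathsf T}\mathsf C^2a}{\bar mN^3}+\frac{(a^{\mathsf T}\mathsf Ca)^2}{\bar m^2N^4}\to\bar m^2-2\bar m^2+\bar m^2=0 .$$
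For a Gibbs sample $\sigma$, gauge covariance gives
$$u(\sigma)^2=N^{-2}\sigma^{\mathsf T}\mathsf C(K)\sigma+o(1)=N^{-2}\mathbf 1^{\mathsf T}\mathsf C(\sigma K)\mathbf 1+o(1),$$
where $(\sigma K)_X=\sigma_XK_X$. By Lemma 2, $\sigma K$ has the law of $K$, so $u(\sigma)^2\to\bar m^2$. Given the disorder, the $u(\sigma^k)$ are independent and symmetric. This proves the convergence in Theorem 2.

It remains to check that $0<t_c<\infty$. For large $t$, run the Peierls argument of Lemma 10 on the original lattice, with $\vartheta=\tau$ and $\hat\theta_{uv}=\operatorname{sign}Y_{\{u,v\}}(t)$. It bounds $C_{\Lambda,t}(x,y)$ below uniformly, so $t_c<\infty$.

For small $t$, sample $\sigma$ and open each interaction with $K_X\sigma_X>0$ independently with probability $1-e^{-2|K_X|}$. Given the open interactions, the spins of each cluster can be reversed independently. Thus $C_{\Lambda,t}(x,y)$ is at most the probability that $x$ and $y$ are connected when interactions are opened independently with probabilities $\mathbb E(1-e^{-2|K_X|})$. This percolation is subcritical for small $t$, so $t_c>0$. ∎
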